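\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SW}{\mathcal{SW}}

\begin{document}

\title[Exotic unknots in indefinite 4-manifolds]{Smoothly knotted topological unknots in every indefinite simply connected 4-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\emph{Abstract}: Every closed simply connected smooth 4-manifold with indefinite intersection form contains infinitely many orientable nullhomologous surfaces of one genus that are topologically unknotted and pairwise smoothly inequivalent. Nothing is assumed about the smooth structure. The main step is to show that every such 4-manifold is obtained from a closed symplectic 4-manifold by a single surgery, which replaces the product of a circle and a handlebody with the product of a disk and a surface.

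\section{Introduction and main results}

We work with oriented smooth 4-manifolds and smooth embeddings, except where the topological category is named. Closed connected surfaces $F_1,F_2\subset X$ are \emph{equivalent} if a diffeomorphism of $X$ carries one to the other. They are \emph{topologically isotopic} if an isotopy through homeomorphisms does so. An orientable surface is \emph{topologically unknotted} if it is topologically isotopic to the boundary of a standard handlebody in a 4-ball. Such a surface is nullhomologous, and its group $\pi_1(X\setminus F)$ is $\Z$ when $X$ is simply connected. The question addressed here is which 4-manifolds contain topologically unknotted surfaces that are smoothly knotted.

Hoffman--Sunukjian \cite{HS} found 2-tori of this kind in simply connected symplectic 4-manifolds with $b_2\geq|\sigma|+6$ that contain a suitable torus of square zero. Torres \cite{To} found 2-spheres in the connected sums of such manifolds with $S^2\times S^2$, and Bais--Benyahia--Malech--Torres \cite{BBMT} constructed 2-links. Nonorientable examples in $S^4$ go back to Finashin--Kreck--Viro \cite{FKV}. Miyazawa \cite{Mi} obtained projective planes, and Baraglia \cite{Ba} carried them to definite 4-manifolds. A smoothly knotted 2-sphere in $S^4$ with group $\Z$ has recently been proposed; see \cite{Ja}. We make no use of it.

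These constructions either start from a manifold with special geometry or place an example from $S^4$ in a ball. Neither method applies to an arbitrary smooth structure with indefinite form, since the gauge theoretic invariants of a local example vanish once an indefinite summand is added. Our main result covers all such smooth structures.

\begin{thm}\label{A}
Let $X$ be a closed simply connected smooth 4-manifold with indefinite intersection form. For arbitrarily large $g$ there is an infinite set of closed connected orientable surfaces of genus $g$ in $X$ that are topologically unknotted and pairwise inequivalent. None of them is contained in a smooth 4-ball.
\end{thm}

The theorem applies to $S^2\times S^2$, to $\mathbb{CP}^2\#\overline{\mathbb{CP}^2}$, to arbitrary connected sums with these, and to every exotic copy of any of them. It is deduced from the next result, in which $H_g$ is the handlebody of genus $g$.

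\begin{thm}\label{B}
Let $X$ be as in Theorem \ref{A}. For arbitrarily large $g$ there is a topologically unknotted orientable surface $F\subset X$ of genus $g$ such that, for a suitable gluing, the closed 4-manifold
\begin{equation}\label{M}
M=(X\setminus\nu(F))\cup(S^1\times H_g)
\end{equation}
is symplectic.
\end{thm}

For $g=1$ the operation \eqref{M} is a torus surgery of multiplicity zero. In \cite{To} such surgeries lead from particular manifolds with nonzero Seiberg--Witten invariant to the ambient manifold. Theorem \ref{B} says that, in higher genus, every $X$ is reached in this way. Together with the known definite case we obtain the following.

\begin{cor}\label{C}
Every closed simply connected smooth 4-manifold contains infinitely many surfaces that are topologically isotopic to one standard surface in a 4-ball and pairwise not smoothly isotopic.
\end{cor}

For definite manifolds the surfaces in Corollary \ref{C} are the projective planes of Miyazawa and Baraglia. We prove nothing about orientable surfaces in that case, and we give no bound on the genus in Theorem \ref{A}.

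The surface $F$ is built so that it contains the zero set of a closed 2-form that is symplectic elsewhere, both on $X$ and on $F$. We begin with a symplectic multisection of a broken Lefschetz fibration that ends on the fold circles. Two parallel copies of it with opposite orientations would form a nullhomologous surface, but they intersect because the normal Euler number is positive. Two modifications remove this obstruction. The first lowers the Euler number at the price of positive double points. The second passes the double points through a clasp. Both create new zero circles, which lie on the doubled surface.

Several ingredients are borrowed. The clasp is the spun Whitehead clasp, a relative of the Bing doubles in Fintushel--Stern's pinwheel surgeries \cite{FS3}. Trading singular points for commutators over a base of higher genus is an idea from the theory of surface bundles \cite{EKKOS}. The passage from Theorem \ref{B} to Theorem \ref{A} uses Fintushel--Stern's rim surgery \cite{FS1} in the twisted form of Kim and Kim--Ruberman \cite{Ki,KR}.

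Section \ref{Tools} collects the symplectic, braid theoretic and topological tools. The three results are proved in Section \ref{Proofs}.

\section{Tools and constructions}\label{Tools}

\subsection{Two-forms adapted to a surface}\label{Adapted}
Let $\vartheta$ be the coordinate on $S^1$ and let $(r,\theta,z)$ be cylindrical coordinates on $\R^3$. For $K>0$ put
\begin{equation}\label{model}
s=z^2-\tfrac12r^2,\qquad t=zr^2,\qquad \omega_K=K\,ds\wedge d\vartheta+dt\wedge d\theta .
\end{equation}
This is the standard model for a zero circle, in the coordinates of Taubes \cite{Ta2}. The form $\omega_K$ is smooth and closed, and it is symplectic away from $S^1\times\{0\}$. The map $(r,z)\mapsto(s,t)$ is a diffeomorphism from the half-plane $r>0$ to the complement of the ray $\{s\geq0,\ t=0\}$. Thus the complement of $S^1\times(z\text{-axis})$ is symplectomorphic to a product of two cylinders with the set $\{s\geq0,\ t=0\}$ removed.

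\begin{definition}
A closed 2-form $\omega$ on $X$ is \emph{adapted} to a closed oriented surface $F$ if there is a link $Z\subset F$ with two properties. First, $\omega$ is symplectic on $X\setminus Z$ and on $F\setminus Z$. Second, near each component of $Z$ the form is given by \eqref{model} and $F$ is $S^1\times(z\text{-axis})$. We write $F_+$ and $F_-$ for the parts of $F\setminus Z$ where $\omega$ is positive and negative.
\end{definition}

Each circle of $Z$ has $F_+$ on one side and $F_-$ on the other.

Adapted forms arise from the following operation. Let $P'\times S$ be a symplectic product of surfaces, $P\subset P'$ a region bounded by circles, and $A\subset S$ a simple closed curve. Choose area coordinates $(s,\vartheta)$ near the frontier of $P$ and $(t,\theta)$ near $A$, with $P=\{s\geq0\}$ and $A=\{t=0\}$. Remove $P\times A$. Over the interior of $P$, regard the two sides of $A$ as punctured disks and fill in their centers. Over the frontier, fill in the axis of \eqref{model}. We call this \emph{pinching along $P\times A$}. The added set is the double of $P$, and the form is adapted to it. Over a point of the interior of $P$ the surface $S$ has been surgered along $A$ and has acquired two marked points. Over an arc crossing the frontier lies the trace of that surgery.

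The next lemma reverses this operation.

\begin{lemma}\label{embed}
Let $\omega$ be adapted to a connected nullhomologous surface $F$ of genus $g$ in a closed 4-manifold $X$. Suppose that $F_+$ and $F_-$ are connected and have the same Euler characteristic. Then there is a closed symplectic manifold $M=(X\setminus\nu(F))\cup(S^1\times H_g)$.
\end{lemma}

\begin{proof}
Since $[F]=0$, the surfaces $F_\pm$ have equal areas. By Moser's argument there is a symplectomorphism $\phi:F_+\to F_-$ equal to $z\mapsto-z$ near $Z$. Frame the normal bundle of $F$ along $Z$ by $\theta=0$. Its relative Euler numbers over $F_+$ and $F_-$ add up to zero, and $\phi$ reverses the orientation of $F$. Hence $\phi$ lifts to an isomorphism of normal bundles that preserves $\theta$ near $Z$. This lift reverses the symplectic orientations of the normal planes.

We may therefore form Gompf's symplectic sum \cite{Go} of $X\setminus Z$ along $F_+$ and $F_-$. Explicitly, apply the symplectic neighborhood theorem relative to the model near $Z$. It gives a circle bundle $L\to F_+$ with a connection $\alpha$, equal to $d\theta$ near $Z$, such that the halves $t>0$ and $t<0$ of
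\[
\big(L\times(-\epsilon,\epsilon),\ \omega|_{F_+}+d(t\alpha)\big)
\]
are symplectomorphic to deleted neighborhoods of $F_+$ and $F_-$. Glue this manifold to $X\setminus F$. Near a component of $Z$ this restores the set $\{s>0,\ t=0\}$ in the product of cylinders. Restore the torus $\{s=t=0\}$ as well. The result is a closed symplectic manifold in which $X\setminus F$ is the complement of a copy of $S^1\times\overline{F}_+$. A regular neighborhood of this copy is $S^1\times H_g$.
\end{proof}

\subsection{Broken Lefschetz fibrations with untwisted folds}\label{BLF}
A fold circle of a broken Lefschetz fibration $f$ is \emph{untwisted} if its vanishing cycle returns with the same orientation after one trip around the circle. In that case there are coordinates $S^1\times\R^3$ near the circle in which $f=(\vartheta,s)$.

\begin{lemma}\label{fibration}
Let $X$ be as in Theorem \ref{A}. There is a broken Lefschetz fibration $f:X\to S^2$ whose regular fibers are connected, homologically essential and of genus at least four, and whose Lefschetz vanishing cycles are nonseparating. Its fold locus consists of one or two untwisted circles and is embedded by $f$.
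\end{lemma}

\begin{proof}
An indefinite unimodular form has a nonzero isotropic vector, so the Pontryagin--Thom construction gives a map $X\to S^2$ with essential fiber. By Williams \cite{Wi} (see also \cite{Be}), it is homotopic to a map with connected fibers whose critical set is one circle of indefinite folds and cusps, mapped injectively. After stabilizing, we may assume that there is a cusp and that all regular fibers have genus at least four. A move of Lekili \cite{Le} trades each cusp for a Lefschetz point. Its vanishing cycle meets a vanishing cycle of the fold once, so it is nonseparating. If the resulting fold circle is untwisted, we are done.

Otherwise use the mirror image of the move at one cusp. Let $a,a'$ be the vanishing cycles on the two sides of that cusp. After either move, $a$ is carried to $\pm a'$ by a Dehn twist $\varphi$, and the sign of $a\cdot\varphi(a)=\pm1$ is determined by the handedness of $\varphi$. The mirror move therefore reverses the orientation with which the vanishing cycle returns. The fold is now untwisted, and there is one achiral Lefschetz point. By \cite[Section 6 and the appendix by Baykur]{Le}, that point can be replaced by a circle with three cusps, and then by an untwisted fold circle and three Lefschetz points. That the new circle is untwisted also follows from Gompf's formula \cite{Pe}, by which the parity of the number of untwisted circles depends only on $X$.
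\end{proof}

We use the Thurston--Gompf construction for $f$, as in \cite[Theorem 10.2.18]{GS} and \cite[proof of Theorem 3]{ADK}. Fix suitably oriented coordinates as above near the folds, and an area form $\sigma$ on the base equal to $ds\wedge d\vartheta$ near their images. There is a closed 2-form $\eta$, positive on the smooth parts of the fibers and equal to $dt\wedge d\theta$ near the folds, such that
\begin{equation}\label{thurston}
\omega=\eta+Kf^*\sigma
\end{equation}
is symplectic away from the folds for large $K$. The form $\eta$ is patched from cohomologous local forms by a partition of unity on the base. The primitives of their differences can be taken to vanish near the arcs of folds involved. We may also require $\eta$ to be pulled back from the fiber over finitely many disjoint trivialized disks.

\subsection{Braided surfaces}\label{Braids}
Consider a Lefschetz fibration with closed connected fiber $\Sigma$. A properly embedded surface missing the critical points is \emph{positively braided} if it covers the base, except at finitely many interior branch points with oriented local model $\zeta=w^2$. Here $\zeta$ and $w$ are complex coordinates on the base and the fiber. We orient the surface by the base. Along a path ending at a branch value, two sheets come together along a \emph{vanishing arc} in the fiber. The local monodromy is the positive half twist along that arc.

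For $n\geq2$ all half twists in the braid group $B_n(\Sigma)$ are conjugate. The quotient by their normal closure is $\pi_1(\mathrm{Sym}^n\Sigma)=H_1(\Sigma)$. The graph of a simple branched cover $\Sigma\to S^2$ of degree $n$ is positively braided in $\Sigma\times S^2$, and it gives a relation
\begin{equation}\label{relator}
\tau_1\tau_2\cdots\tau_k=1
\end{equation}
among positive half twists. By conjugation, $\tau_1$ may be any prescribed half twist.

We \emph{insert a relation} by replacing the $n$ sheets of a braided surface over a small disk with this graph, less a neighborhood of a regular fiber. This adds $[\Sigma]$ to the homology class, increases the genus, and adds $2n$ to the normal Euler number. It can be used to make any arc between two sheets a vanishing arc.

\begin{lemma}\label{braid}
Let $V$ be a Lefschetz fibration over a compact connected planar surface, with nonseparating vanishing cycles. Let $G\subset V$ be an oriented surface whose boundary is a closed braid with $n\geq2$ strands over each boundary circle. Then $\partial G$ bounds a positively braided surface that is homologous to $G$ relative to $\partial G$, up to a multiple of $[\Sigma]$.
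\end{lemma}

\begin{proof}
Take small disks around the critical values. Choose disjoint arcs that cut the rest of the base into one disk $D$. If $V_0$ is the preimage of a small disk, then $H_2(V_0,\partial V_0)\cong H^2(V_0)\cong\Z$, detected by intersection with a fiber. So we may change $G$ within its class to consist of $n$ disjoint sections there.

Over each arc, $G$ determines a 1-chain in $\Sigma\times I$ from $n$ points to $n$ points. This chain is homologous to a braid, since braids realize every class in $H_1(\Sigma)$. Change $G$ within its class to agree with these braids.

The closed braid over $\partial D$ now bounds a chain in $\Sigma\times D$, so it is a product of half twists and their inverses. By \eqref{relator} it is a product of positive half twists. It therefore bounds a positively braided surface over $D$, which differs from $G$ by an element of $H_2(\Sigma\times D)=\Z[\Sigma]$.
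\end{proof}

Inserting relations only raises the Euler number. The next lemma will let us lower it. Let $D^+$ be a disk with three handles, and let $A_i,B_i$, $i=1,2,3$, be the standard dual pairs of curves on the handles.

\begin{lemma}\label{negative}
Let $\Sigma$ have genus at least four and let $n\geq2$. There are disjoint annuli $W,U\subset\Sigma$ with connected complement, a core $c$ of $W$, a point $q\in D^+$ off the handles, and a properly immersed oriented surface $\Theta\subset\Sigma\times D^+$ with these properties.
\begin{enumerate}
\item Near the boundary, $\Theta$ consists of $n$ constant sections. Its double points are transverse and positive. Its normal Euler number relative to the product framing is $-2$.
\item $\Theta\cap(U\times D^+)=U\times\{q\}$, oriented as a subset of $\Sigma$. Away from this annulus $\Theta$ is locally positively braided. Every component of $\Theta\setminus(U\times\{q\})$ meets the boundary.
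\item Over each $A_i$ the surface $\Theta$ lies in the interior of $W$. It is disjoint from the tori $c\times B_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p:\Sigma\to S^2$ be a double branched cover. It has at least ten critical values. Choose disks $\Delta,\Delta_W,\Delta_U$ containing six, two and two of them. Let $\Delta_U$ be disjoint from the other two. Let $\Delta$ overlap $\Delta_W$ in a small disk that misses an arc in $\Delta_W$ joining the two critical values there. Put $W=p^{-1}(\Delta_W)$ and $U=p^{-1}(\Delta_U)$, and let $c$ be the preimage of that arc.

Compose $p$ with a smooth map of $S^2$ that collapses $\Delta_U$ to a point $q$, is supported near $\Delta_U$, and is an orientation preserving embedding off $\Delta_U$. Take the graph of the composite in $\Sigma\times S^2$. Add $n-2$ constant sections at interior points of $W$ outside $c\cup p^{-1}(\Delta)$. Each has trivial normal bundle and meets the graph once, positively.

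Over $\partial\Delta$ the graph is the closure of a braid $\tau_1\cdots\tau_6$ in $B_2(p^{-1}(\Delta))$, where the six vanishing arcs have disjoint interiors. The arcs of $\tau_{2i-1}$ and $\tau_{2i}$ form a simple closed curve. Moving both points halfway around this curve is a braid $\rho_i$ that exchanges the arcs. Hence
\[
\tau_{2i-1}\tau_{2i}=\tau_{2i-1}^2\cdot\big(\tau_{2i-1}^{-1}\,\rho_i\,\tau_{2i-1}\,\rho_i^{-1}\big),\qquad i=1,2,3 .
\]
The square of a half twist is the monodromy of a positive double point. So after adding three handles to $\Delta$, we can replace this part of the graph by an unbranched 2-sheeted surface with three positive double points. Its sheets stay in $p^{-1}(\Delta)$, and its monodromies along $A_i$ and $B_i$ are $\tau_{2i-1}^{-1}$ and $\rho_i$. A half twist is freely homotopic to a loop of configurations in any given disk. We may therefore assume that both sheets lie in $p^{-1}(\Delta)\cap W$ over $A_i$.

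Let $S$ be the new closed base. The modified graph has class $[\Sigma]+2[S]+\sum x_i\times A_i$ for some $x_i\in H_1(\Sigma)$, because the monodromies along the $A_i$ vanish in $H_1(\Sigma)$. This class has square $4$, so the normal Euler number is $4-2\cdot3=-2$. Finally remove a small disk from $S$ away from all the disks above, making the sheets constant near its boundary. The stated properties hold by construction.
\end{proof}

\subsection{A criterion for topological unknottedness}
Let $F$ be a closed connected orientable surface with group $\Z=\langle m\rangle$ in a closed simply connected 4-manifold $X$. Let $E$ be its exterior, and let $\lambda$ be the $\Z[m^{\pm1}]$-valued intersection form on $\pi_2(E)$, linear in the first variable. Put $b=b_2(X)$.

\begin{lemma}\label{top}
Suppose that $F$ has genus at least three, and that there are classes $u_1,\dots,u_b,v_1,\dots,v_b\in\pi_2(E)$ that vanish in $H_2(X)$ and satisfy
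\[
\lambda(u_i,u_j)=0,\qquad \lambda(u_i,v_j)=(1-m)\delta_{ij}.
\]
Then $F$ is topologically unknotted.
\end{lemma}

\begin{proof}
The maps $\pi_2(E)\to H_2(E)\to H_2(X)$ are onto, since $H_2(\Z)=0$ and $[F]=0$. Lift a basis of $H_2(X)$, with intersection matrix $Q$, to classes $y_i\in\pi_2(E)$. Setting $m=1$ in $\lambda$ gives intersection numbers in $X$, so $\lambda(u_k,y_i)$ is divisible by $1-m$. By adding a combination of the $v_k$ to $y_i$ we arrange that $\lambda(u_k,y_i)=(1-m)\delta_{ki}$. The hermitian matrix $\lambda(y_i,y_j)-Q_{ij}$ vanishes at $m=1$, so it has the form $(1-m)a_{ij}+(1-m^{-1})\overline{a_{ji}}$. The classes $x_i=y_i-\sum_k a_{ik}u_k$ then satisfy $\lambda(x_i,x_j)=Q_{ij}$.

For the group $\Z$ the reduced self-intersection numbers are determined by $\lambda$. The sum decomposition theorem of Freedman--Quinn \cite[Theorem 10.3]{FQ}, \cite{St} now gives a homeomorphism $E\cong E'\#X'$, where $X'$ is a closed simply connected topological 4-manifold with form $Q$. In the exceptional case of that theorem $X'$ may have to be the star partner of $X$, which does not matter here. The manifold $E'\cup\nu(F)$ is a homotopy 4-sphere, hence homeomorphic to $S^4$, and $F$ has group $\Z$ in it. Conway--Powell \cite[Theorem 1.1]{CP} proved that such a surface is topologically unknotted when its genus is at least three. Thus $F$ is standard in a locally flat 4-ball in $X$. By the annulus theorem \cite{FQ}, this ball is topologically isotopic to a smooth one.
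\end{proof}

\subsection{Rim surgery and Seiberg--Witten invariants}\label{Rim}
Let $F$ have group $\Z$ and let $\alpha\subset F$ be a simple closed curve. Identify a neighborhood of $\alpha$ in $(X,F)$ with $S^1\times(B^3,\text{arc})$, in such a way that the circles $S^1\times\{x\}$ off $F$ have linking number one with $F$. \emph{Twist rim surgery} with a knot $J$ ties $J$ into the arc \cite{FS1,Ki,KR}. By van Kampen's theorem, the new group is the quotient of $\Z\times\pi_1(S^3\setminus J)$ that identifies the central generator with the meridian. This is $\Z$ again.

The exterior of $F$ changes by knot surgery with $J$ along the \emph{rim torus} $\alpha\times\partial D^2$, pushed into a collar of the boundary. If the operation is repeated along further curves, which may intersect the earlier ones, the exterior changes by knot surgeries along disjoint rim tori at different depths in the collar.

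For a closed 4-manifold $M$ with $b^+>1$, regard the Seiberg--Witten invariant $\SW_M$ as an element of the group ring of $H_2(M)/\mathrm{torsion}$. We use three facts.
\begin{itemize}
\item If $M$ is symplectic, then $\SW_M\neq0$ \cite{Ta1}.
\item If $M$ is a connected sum of two manifolds with $b^+>0$, then $\SW_M=0$; see \cite{GS}.
\item Knot surgery with $J$ along a torus $T$ of square zero with $[T]\neq0$ in $H_2(M;\Q)$ multiplies $\SW_M$ by $\pm\Delta_J(T^2)$, where $\Delta_J$ is the Alexander polynomial. This is due to Fintushel--Stern \cite{FS2}; in this generality it follows from \cite{MT,Ta3}.
\end{itemize}

\section{Proofs of the main results}\label{Proofs}

\subsection{Proof of Theorem \ref{B}}\label{ProofB}
Take $f:X\to S^2$ from Lemma \ref{fibration} and put $b=b_2(X)$. There are six steps.

\subsubsection*{Step 1: a multisection ending on the folds}
Let $R$ be the union of the neighborhoods $\{|s|\leq\epsilon,\ |t|\leq\epsilon\}\cong S^1\times B^3$ of the fold circles. In each of them take $S^1$ times the tripod formed by the $z$-axis and the ray $\{z=0,\ \theta=0\}$. Orient the three annular legs by $f$. Two of them lie over $s\geq0$ and one over $s\leq0$.

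Since $X\setminus R$ is simply connected, the outer ends of the legs extend to an oriented surface $G$ in the closure of $X\setminus R$. The class of $G$ may be changed by any element of $H_2(X)$. As the fiber is essential, we may assume that $G$ has large positive intersection number with the fibers.

Over each annulus $|s|\leq\epsilon$, the complement of $R$ is $Y\times[-\epsilon,\epsilon]$, where $Y$ is the mapping torus of a connected surface with two boundary circles. Every class in $H_1(Y)$ of positive winding number is represented by a closed braid. We may thus assume that $G$ meets $Y\times[-\epsilon,\epsilon]$ in the product of a nonempty closed braid with the interval.

The rest of $X$ consists of two or three Lefschetz fibrations over planar surfaces, which we call the \emph{pieces}. Apply Lemma \ref{braid} to each. We obtain a positively braided surface $\Xi^\circ$ in the closure of $X\setminus R$. Let $\Xi$ be its union with the legs. Along $\partial\Xi^\circ$ take a normal vector field parallel to the half-plane $\theta=0$, and let $e$ be the resulting relative normal Euler number of $\Xi^\circ$.

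We can arrange that $e$ is even. Let $w\in H^2(X,R;\Z/2)$ be the second Stiefel--Whitney class relative to the coordinate framing of $R$. Splitting $TX$ along $\Xi^\circ$ gives
\[
\langle w,[\Xi^\circ]\rangle\equiv\chi(\Xi^\circ)+e\pmod 2 .
\]
The parity of $\chi(\Xi^\circ)$ is that of the number of legs. Suppose we replace $\theta$ by $\theta+\vartheta$ at one fold and repeat the construction, keeping the class in $H_2(X,R)$ up to multiples of the fiber. The framing changes by the generator of $\pi_1SO(4)$, and $\partial\Xi^\circ$ is homologous to an odd multiple of that fold circle. So the left side changes parity, and so does $e$.

\subsubsection*{Step 2: auxiliary branch points}
In each piece, insert relations over a disk so that the vanishing arcs in one fiber include a connected graph through all the sheets whose complement in the fiber is a union of disks. Call this the \emph{reference fiber} of the piece. In particular $\Xi^\circ$ is now connected.

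Over another disk $D_*$, first insert relations that connect all the sheets. Then insert $b+1$ copies of $(\tau_2\cdots\tau_k\tau_1)(\tau_1\tau_2\cdots\tau_k)$. Each copy has two adjacent branch points with the same vanishing arc. Over a path joining the two branch values, this arc sweeps out an embedded disk with boundary on $\Xi$ and interior disjoint from $\Xi$. We obtain disjoint disks $C_0,\dots,C_b$ with boundaries $\delta_0,\dots,\delta_b$. The part of $\Xi$ over $D_*$ stays connected when it is cut along all the $\delta_j$. In this part choose disjoint simple closed curves $\gamma_1,\dots,\gamma_b$ such that $\gamma_i$ crosses $\delta_i$ once and misses the other $\delta_j$.

Insertions do not change the parity of $e$. After further ones, $e$ is positive and the genus of $\Xi^\circ$ is as large as we wish.

\subsubsection*{Step 3: lowering the Euler number to zero}
Choose $e/2$ further small disks $D$ over which $\Xi$ consists of constant sections. Over each, replace $\Sigma\times D$ and these sections by the pair $(\Sigma\times D^+,\Theta)$ of Lemma \ref{negative}. We obtain a broken Lefschetz fibration $X^+$ over a base of higher genus. The new $\Xi^\circ$ is immersed, with positive double points and normal Euler number zero. We call the annuli $U\times\{q\}$ the \emph{flat annuli}.

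Give $X^+$ the form \eqref{thurston}, which we take to be a product form on each $\Sigma\times D^+$. On $\Xi^\circ$ the form $f^*\sigma$ is nonnegative. It vanishes only at the branch points and on the flat annuli, and there $\eta$ is positive. So $\Xi^\circ$ is symplectic for large $K$.

We now return from $X^+$ to $X$ without touching $\Xi$. Cut each $\Sigma\times D^+$ along $c\times D^+$ and reglue it by area preserving Dehn twists supported close to $B_1,B_2,B_3$. Then pinch along $P\times A_i$ for $i=1,2,3$, where $P$ is the closure of $\Sigma\setminus W$. By Lemma \ref{negative}(3), both operations are supported away from $\Xi$.

Over $P$ the result is $P\times D^2$. Over $W$ it is $S^1$ times a cobordism from $D^2$ to $D^2$. This cobordism has three 1-handles with belt circles $A_i$, and three 2-handles attached along the images of the $A_i$ under the twists. The handles cancel in pairs. The result is therefore a disk bundle over $\Sigma$ with trivialized boundary. By Smale's theorem it is diffeomorphic to $\Sigma\times D$ relative to the boundary.

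We have recovered $X$, with a new closed 2-form $\omega$. Besides $\Xi$, each $\Sigma\times D$ contains three disjoint doubles of $P$ to which $\omega$ is adapted. They are disjoint from $\Xi$. They are nullhomologous in $\Sigma\times D$, since their projections to $\Sigma$ miss $c$.

\subsubsection*{Step 4: the surface $F$}
We perform three operations.

\emph{Doubling.} In $R$, replace the legs by $S^1$ times the frontier of the planar region $\{\theta=0,\ r\geq0,\ |t|\leq\delta\}$, for small $\delta>0$. This frontier consists of the axis and the two curves $t=\pm\delta$, and we orient it as a boundary. Choose the overall sign so that $\omega$ is positive over the upper half of the axis and over the curve $t=-\delta$. It is then negative over the lower half of the axis and over the curve $t=\delta$. Near $\partial R$, each leg has been replaced by two parallel sheets of opposite signs.

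Since the Euler number is zero, the direction from the negative to the positive sheet extends to a nowhere zero normal field on $\Xi^\circ$. The surface $\Xi^\circ$ stays connected when the $\delta_j$ and the flat annuli are removed. So we may require the field to point into $C_j$ along $\delta_j$ and to be constant along each flat annulus. Push $\Xi^\circ$ off itself in both directions, and reverse the orientation of the negative copy. For small $\delta$ both copies are symplectic. We obtain a closed oriented immersed surface, which bounds a 3-chain in a thin neighborhood of $\Xi$.

\emph{Joining.} In each $\Sigma\times D$, the part over $U$ is a symplectic product $U\times D^2$. It contains eight constant sheets, four of each sign. Two come from the flat annulus and six from the doubles of $P$. Let $\ell\subset D^2$ be an embedded arc through the eight points, consisting of the images of the $B_i$ and three connecting arcs. Over a smaller annulus $S^1\times I\subset U$, replace the sheets by $S^1$ times a braid supported near $\ell$ that permutes the points of each sign cyclically. The new sheets are symplectic, being graphs of maps to $D^2$ of rank at most one. This joins the doubles of $P$ to the main surface.

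\emph{Clasping.} The remaining singularities are four double points near each double point of $\Xi^\circ$. Choose a simple closed curve $\kappa$ on the surface immersed as $\Xi^\circ$ that passes through exactly one preimage of each double point and crosses $\delta_0$ once. We choose it disjoint from the flat annuli and from $\gamma_j\cup\delta_j$ for $j\geq1$. This is possible because the complement of all these curves and annuli is connected.

Before doubling, we may make the double points symplectically orthogonal \cite[Lemma 2.3]{Go}. Then $\kappa$ has a symplectic product neighborhood $(S^1\times[0,3])\times D^2$. In it the doubled surface consists of two annuli $(S^1\times[0,3])\times\{d_\pm\}$ and finitely many disks $\{x\}\times D^2$ with $x\in S^1\times(1,2)$.

Replace $D^2$ by a once-punctured torus $T_0$ of the same area, with dual curves $A$ and $B$. Pinch along $(S^1\times[0,1])\times A$ and along $(S^1\times[2,3])\times B$. The two handles cancel, so the result is again $S^1\times B^3$. Near its boundary it is symplectomorphic to the original product, with the marked points of the pinched tori matching $d_\pm$. Replace each disk $\{x\}\times D^2$ by $\{x\}\times T_0$. These surfaces are symplectic and miss the two annuli created by the pinching. The ambient manifold is still $X$, since every diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$.

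Call the resulting surface $F$. It is embedded and oriented, and the resulting 2-form is adapted to it. Joining and clasping take place in copies of $S^1\times B^3$, which has no second homology. Hence $F$ is nullhomologous, and it bounds a 3-chain whose part over $D_*$ lies in a thin neighborhood $\nu(\Xi)$.

The surface $\Xi^\circ$ stays connected when cut along $\kappa$ and the flat annuli, and $P\setminus U$ is connected. So $F_+$ and $F_-$ are connected. Every operation changed their Euler characteristics by the same amount. Lemma \ref{embed} now gives the symplectic manifold \eqref{M}.

\subsubsection*{Step 5: the group of $F$ is $\Z$}
We take $\nu(\Xi)$ to contain $R$ and the clasping region. Let $\Omega$ be obtained from $X^+$ by removing $\nu(\Xi)$ and thin neighborhoods of the sets
\[
P\times A_i,\qquad c\times B_i,\qquad(\text{core of }U)\times\ell
\]
in each $\Sigma\times D^+$. Then $\Omega$ is also a subset of $X\setminus F$. Let $\Xi^*$ be $\Xi^\circ$ with neighborhoods of its double points and flat annuli removed. Let $S\subset\partial\Omega$ be the normal circle bundle of $\Xi^*$. It is connected.

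We claim that every path in $\Omega$ with ends on $S$ is homotopic into $S$ relative to its ends. A vanishing arc has this property, because it shrinks into its branch point. By Step 2, so does every path with ends on $S$ in a reference fiber.

Let $\Gamma$ be the graph in the base of $X^+$ formed by the images of the folds, the curves $A_i$ and $B_i$, and the arcs $\ell$. It does not disconnect the base of any piece. Off $\Gamma$ and finitely many points, the complement of $\Xi$ is a fiber bundle. Transport to a reference fiber thus proves the claim for paths in any fiber there. It follows for all paths lying over that region, since such a path is homotopic to a path in $S$ followed by a path in a fiber. Finally, a general path misses the finitely many special fibers and crosses $\Gamma$ transversely. The fiber of $\Omega$ over a general point of $\Gamma$ is connected and meets $S$, so each crossing can be moved into $S$. This proves the claim.

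Thus $\pi_1(S)\to\pi_1(\Omega)$ is onto, and the circle fiber $\mu$ of $S$ is central in $\pi_1(\Omega)$. A sphere $\{\vartheta\}\times S^2\subset\partial R$ meets the three legs with signs $+,+,-$ up to an overall sign. It gives the relation $\mu\mu\mu^{-1}=1$, so $\mu=1$. The push-off of $\delta_0$ bounds $C_0$ in $\Omega$, and $\delta_0$ crosses $\kappa$ once. Hence $\pi_1(\Omega)$ is generated by the part of $S$ over the connected surface $\Xi^*\setminus\kappa$.

To rebuild $X\setminus F$ from $\Omega$, first attach the trivial bundle over $\Xi^*\setminus\kappa$ whose fiber is a twice-punctured disk. The group of this bundle is
\[
\langle m_+,m_-\rangle\times\pi_1(\Xi^*\setminus\kappa),
\]
where $m_\pm$ are meridians of $F$ and $\mu=m_+m_-^{-1}$. It maps onto the group of the union. The remaining regions are the following.
\begin{itemize}
\item Copies of $T^2\times D^2$ around the tori $c\times B_i$.
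\item The components of $R\setminus F$ and the joining regions. Each is $S^1$ times the complement of a trivial tangle in a ball.
\item The complement of $F$ in the clasping region. It is homotopy equivalent to $T_0$ times a punctured annulus, and the curves $A$ and $B$ are meridians of $F$ at its two ends.
\end{itemize}
Each of these is attached along a connected set that carries its whole fundamental group. So $\pi_1(X\setminus F)$ is a quotient of the displayed product in which $m_+=m_-$. The meridian is therefore central. It also normally generates the group, because $X$ is simply connected and $F$ is connected. The group is thus cyclic, and it is infinite since $[F]=0$.

\subsubsection*{Step 6: $F$ is topologically unknotted}
For $1\leq i\leq b$, consider the torus in $S$ lying over $\gamma_i$. It lies over $D_*$ and misses the 3-chain of Step 4, so its loops have linking number zero with $F$. It therefore lifts to the universal cover of the exterior $E$ and defines a class $u_i\in\pi_2(E)$. These tori are disjoint, have trivial normal bundles and are nullhomologous in $X$. So $\lambda(u_i,u_j)=0$.

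By the choice of normal field, the disk $C_j$ ends on the copy $\delta_j^+\subset F_+$ of $\delta_j$ and is otherwise disjoint from $F$. Surger a thin rim torus of $\delta_j^+$ along two copies of $C_j$. This gives an immersed sphere $v_j$ in $E$ that is nullhomologous in $X$. The disk $C_j$ meets the torus over $\gamma_i$ once if $i=j$ and not at all otherwise. Its two copies have opposite signs and differ by a meridian. After multiplying $v_j$ by a unit, we get $\lambda(u_i,v_j)=(1-m)\delta_{ij}$. Lemma \ref{top} completes the proof.\hfill$\square$

\subsection{Proof of Theorem \ref{A}}
Take $F$ from Section \ref{ProofB}, with genus $g\geq2b+3$. Write $M=E\cup N$ with $N=S^1\times H_g$.

First consider any closed manifold $E'\cup N$, where $E'$ has the rational homology of $E$ and the same boundary, and the gluing is arbitrary. By Poincar\'e duality and the Mayer--Vietoris sequence, the kernel of
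\[
H_2(\partial E';\Q)\longrightarrow H_2(E'\cup N;\Q)
\]
corresponds to the image of $H^1(E';\Q)\oplus H^1(N;\Q)$ in $H^1(\partial E';\Q)$. Its dimension is at most $g+2$. The image of the displayed map is isotropic of dimension at least $g-1$, so $b^+(E'\cup N)>1$. Moreover,
\begin{equation}\label{essential}
\text{among any $g+3$ independent rim tori, one is nonzero in $H_2(E'\cup N;\Q)$.}
\end{equation}

The complement of $\delta_1^+,\dots,\delta_b^+$ in $F$ has genus $g-b$, and $2(g-b)\geq g+3$. We can therefore choose simple closed curves $\alpha_1,\dots,\alpha_{g+3}$ in this complement that are independent in $H_1(F)$ and whose rim tori are all nonzero in $H_2(M;\Q)$.

Let $J_j$ be the $(2,2j+1)$ torus knot. Let $F_j$ be obtained from $F$ by twist rim surgery with $J_j$ along $\alpha_1,\dots,\alpha_{g+3}$ in turn, and let $E_j$ be its exterior. The group of $F_j$ is $\Z$. The surgeries miss the surfaces representing the classes $u_i$ and $v_i$. By Lemma \ref{top}, $F_j$ is topologically unknotted.

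The manifold $M_j=E_j\cup N$ is obtained from the symplectic manifold $M$ by knot surgeries along rationally essential tori. Hence $\SW_{M_j}\neq0$. If $F_j$ lay in a smooth ball, then $M_j$ would be the connected sum of $X$ and a manifold containing the rim tori. Both summands would have $b^+>0$, which is impossible.

Now fix $i$, and suppose that an orientation preserving diffeomorphism of $X$ carries $F_i$ to $F_j$. Then $M_i\cong E_j\cup N$ for some gluing. By \eqref{essential}, at least one of the $g+3$ knot surgeries in $E_j$ is along a torus $T$ that is rationally essential for this gluing. Let $M'$ be the result of undoing that one surgery. Then
\[
\SW_{M_i}=\pm\,\SW_{M'}\cdot\Delta_{J_j}(T^2).
\]
The Newton polytope of a product is the Minkowski sum of the polytopes of the factors, and $\Delta_{J_j}$ has breadth $2j$. So the Newton polytope of the nonzero element $\SW_{M_i}$ contains two distinct lattice points whose difference is divisible by $4j$. This can happen for only finitely many $j$.

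Each oriented equivalence class thus contains finitely many of the $F_j$. Each equivalence class is a union of at most two oriented ones. The surfaces $F_j$ therefore represent infinitely many equivalence classes.\hfill$\square$

\subsection{Proof of Corollary \ref{C}}
If the intersection form of $X$ is indefinite, apply Theorem \ref{A}. Otherwise orient $X$ so that $b^+(X)=0$. By Donaldson's theorem, $X$ has a spin$^c$ structure with $c_1^2=-b_2(X)$. Hence $X\#X$, with the involution exchanging the summands, is an admissible pair in the sense of Baraglia. Its quotient is $X$, branched along an unknotted 2-sphere. By \cite[Theorem 1.2]{Ba}, a standard projective plane in a ball of $X$ is topologically isotopic to infinitely many surfaces, no two of which are smoothly isotopic.\hfill$\square$

\end{document}
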